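\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\tilde{\mathcal{O}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}

\title{The Hypervolume Indicator Can Be Computed in Time\\ $n^{3/2+\eps}$ in Five Dimensions and $n^{2+\eps}$ in Seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hypervolume indicator of $n$ points in $\mathbb{R}^d_{\ge0}$ is the volume of the region that they dominate. It is a standard measure of quality in multiobjective optimisation, where $d$ is the number of objectives and is usually small. Chan [FOCS 2013] showed how to compute it in $\Ot(n^{d/3})$ time, while a reduction of Bringmann [MFCS 2013] suggests only that combinatorial algorithms need exponent $\lfloor d/2\rfloor/2$. This places the exponent between $1$ and $5/3$ for $d=5$, and between $3/2$ and $7/3$ for $d=7$.

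We close both gaps. For every $\eps>0$ we give a deterministic algorithm running in $\Oh(n^{3/2+\eps})$ time for $d=5$ and in $\Oh(n^{2+\eps})$ time for $d=7$. It also computes the volume of a union of arbitrarily oriented orthants or of unit cubes. Conversely, we reduce counting triangles and 4-cliques in a graph with $n$ edges to a constant number of instances of size $\Oh(n)$ in five and seven dimensions, respectively. Hence both exponents are optimal for combinatorial algorithms, unless the combinatorial clique conjecture fails. Under the same conjecture we raise the lower bound to at least $(d+1)/4$ for every $d\ge5$. Both directions build on the technique by which Dudek and Gawrychowski related permutation patterns to 4-cycles.
\end{abstract}

\section{Introduction}

Measuring a union of simple shapes is among the oldest tasks of computational geometry. In Klee's measure problem~\cite{Klee} the shapes are $n$ axis-parallel boxes in $\mathbb{R}^d$, for a constant~$d$. Overmars and Yap~\cite{OY} solved it in $\Oh(n^{d/2}\log n)$ time, and Chan~\cite{Chan10,Chan13} brought this down to $\Oh(n^{d/2})$ for $d\ge3$.

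We are interested in the case where every box has the form $[0,p_1]\times\dots\times[0,p_d]$. The volume of the union is then called the \emph{hypervolume indicator} of the points $p$. If the points record the scores of $n$ solutions under $d$ objectives, it measures the quality of the whole set~\cite{ZT}, and many optimisers evaluate it repeatedly. The survey of Guerreiro et al.~\cite{GFP} describes these applications.

The common corner makes the problem easier. For $d\in\{2,3\}$ its complexity is $\Theta(n\log n)$~\cite{Beume}. In higher dimensions Y{\i}ld{\i}z and Suri~\cite{YS} obtained $\Oh(n^{(d-1)/2}\log n)$ time, and Bringmann~\cite{Bri12,Bri13} obtained $\Oh(n^{(d+2)/3})$. Then Chan~\cite{Chan13} gave an $\Ot(n^{d/3})$ time algorithm,\footnote{$\Ot$ suppresses polylogarithmic factors.} which also handles arbitrary orthants and unit cubes. To our knowledge this is still the best published bound.

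On the other side, Bringmann~\cite{Bri13} reduced Klee's problem in dimension $d$ to the hypervolume in dimension $2d$. This yields a conditional lower bound with exponent $\lfloor d/2\rfloor/2$, and he pointed out how far it is from the upper bounds. In five dimensions it does not even exclude near-linear time. Since the running times grow quickly with $d$, the gap matters most in small dimensions.

\begin{question}\label{q:exponent}
What is the exponent of computing the hypervolume in a given small dimension? In particular, is Chan's algorithm optimal there?
\end{question}

Bringmann's reduction spends two axes to simulate one, so it cannot pass the exponent $d/4$. Gorbachev and K\"unnemann~\cite{GK} meet the same limit for the related problem of finding a largest empty anchored box, and ask if it can be passed in any dimension. The question applies equally here.

\begin{question}\label{q:quarter}
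Is the hypervolume harder than $n^{d/4}$ in some dimension?
\end{question}

\paragraph{Related work.}
K\"unnemann~\cite{Kun} and Gorbachev and K\"unnemann~\cite{GK} reduced hyperclique detection to Klee's problem. Emmerich~\cite{Emm} recently studied arithmetic lower bounds for the hypervolume through a reduction from the permanent. Our starting point comes from another area. Dudek and Gawrychowski~\cite{DG} proved that counting 4-patterns in a permutation is equivalent to counting 4-cycles in a sparse graph. In one direction they turn order constraints into equalities by grouping coordinates into the ranges of a balanced tree. In the other they recover equalities by inclusion-exclusion over strict and non-strict inequalities, similarly to Berendsohn et al.~\cite{BKM}.

\paragraph{Counting cliques in graphs.}
For a fixed $r$, the $r$-cliques of a graph on $V$ vertices can be enumerated in $\Oh(V^r)$ time. The known polynomial improvements rest on algebraic tools such as fast matrix multiplication. Algorithms that avoid such tools are informally called \emph{combinatorial}.

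\begin{conjecture}[see~\cite{ABV,Chan10}]\label{conj}
For every $r\ge3$ and $\eps>0$, no combinatorial algorithm detects an $r$-clique in a graph on $V$ vertices in $\Oh(V^{r-\eps})$ time.
\end{conjecture}

It is in this sense that Chan~\cite{Chan10} showed the exponent $d/2$ to be optimal for Klee's problem.

\paragraph{Our contribution.}
Let $\gamma_7=2$, and let $\gamma_d=\lfloor 4d/3\rfloor/4$ for all other $d\ge5$. In particular $\gamma_5=3/2$.

\begin{theorem}\label{thm:upper}
For every $d\ge5$ and $\eps>0$, the hypervolume of $n$ points in $\mathbb{R}^d_{\ge0}$ can be computed deterministically in $\Oh(n^{\gamma_d+\eps})$ time. The same holds for the volume of a union of $n$ orthants inside a box, and of $n$ axis-parallel unit cubes.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $p\ge2$, and consider a graph with $V$ vertices and $E$ edges.
\begin{enumerate}[(a)]
\item Counting its $(p+1)$-cliques reduces to a constant number of hypervolume computations for $\Oh(E)$ points in dimension $2p+1$.
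\item Counting its $(p^2+2p-1)$-cliques reduces to a constant number of hypervolume computations for $\Oh(V^{2p})$ points in dimension $2p+2$.
\end{enumerate}
Both reductions take time linear in the size of the graph and of the instances they create.
\end{theorem}

The algorithm and the reductions are combinatorial. As $E\le V^2$, we obtain the following.

\begin{corollary}\label{cor}
Assume Conjecture~\ref{conj} and let $d\ge5$. A combinatorial algorithm for the hypervolume has exponent at least $\frac{d+1}4$ if $d$ is odd, and at least $\frac{d+2}4-\frac1{d-2}$ if $d$ is even. In particular, the exponents $\gamma_5=3/2$ and $\gamma_7=2$ are optimal for such algorithms.
\end{corollary}

For combinatorial algorithms, this answers Question~\ref{q:exponent} for $d\in\{5,7\}$ and Question~\ref{q:quarter} for every $d\ge5$; see Table~\ref{tab}. Theorem~\ref{thm:lower} itself holds for arbitrary algorithms. For instance, an exponent below $4/3$ in five dimensions would beat the classical $\Oh(E^{2\omega/(\omega+1)})$ bound for counting triangles~\cite{AYZ}, whatever the matrix multiplication exponent $\omega$ is. We do not exclude algebraic speed-ups, and a gap remains for $d=6$ and for $d\ge8$. The constants in Theorem~\ref{thm:upper} grow very quickly with $1/\eps$, so the algorithm is not practical.

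\begin{table}[t]
\centering
\begin{tabular}{c|cc|cc}
$d$ & lower bound~\cite{Bri13,Chan10} & Corollary~\ref{cor} & Theorem~\ref{thm:upper} & upper bound~\cite{Chan13}\\\hline
5 & $1$ & $\mathbf{3/2}$ & $\mathbf{3/2}$ & $5/3$\\
6 & $3/2$ & $7/4$ & $2$ & $2$\\
7 & $3/2$ & $\mathbf{2}$ & $\mathbf{2}$ & $7/3$\\
8 & $2$ & $7/3$ & $5/2$ & $8/3$
\end{tabular}
\caption{Exponents of combinatorial algorithms. The lower bounds assume Conjecture~\ref{conj}.}
\label{tab}
\end{table}

\paragraph{Overview of the methods.}
We carry the two translations of~\cite{DG} over to volumes. Base ranges turn a union of orthants into joins of relations that are almost antichains, and inclusion-exclusion turns any join of antichains into hypervolumes.

Relations on two axes can be absorbed into a weight function, as in Chan's algorithm~\cite{Chan13}. The exponent $d/3$ is the price of shrinking relations on three axes by cutting each axis separately. Our main new step is a dichotomy for such a relation, which holds at a suitably chosen scale. Either two of its axes move together along a monotone curve, or any two of them nearly determine the third. In the first case two axes can be cut at the cost of one, and in the second case three at the cost of two. A short packing argument combines these savings.

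Several other ingredients have precedents. Dyadic boxes were connected to joins by Abo Khamis et al.~\cite{ANRR}. Dividing a budget of cuts among the axes resembles parallel join processing~\cite{BKS}. Bringmann's reduction~\cite{Bri13} applies inclusion-exclusion to antichains in the plane. In our lower bounds, writing several vertices into one coordinate follows~\cite{Kun,GK}, and copying a vertex into several coordinates follows these works and the clique embeddings of~\cite{FKZ}.

\section{Preliminaries}

We write $[N]=\{0,\dots,N-1\}$ and number the axes $1,\dots,d$. Vectors are compared coordinatewise. An \emph{orthant} is a product of $d$ closed half-lines, and their directions form its \emph{orientation}. Whenever only one orientation is discussed, we reverse axes so that its orthants have the form $\{x:x\le p\}$.

In the \emph{orthant problem} we are given a box and $n$ orthants, and ask for the volume of the uncovered part of the box. This includes the hypervolume. Unit cubes reduce to it in a standard way. On each axis, repeatedly mark the leftmost right endpoint among the projections of cubes that contain no mark. The marks are more than one unit apart, so each projection contains exactly one. Cutting the bounding box at the marks splits each cube into at most $2^d$ pieces, and each piece is the intersection of its cell with an orthant.

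\paragraph{Base ranges.}
Fix a constant $L$, and let $b=\lceil(n+1)^{1/L}\rceil$ and $N=b^L$. The orthants divide each side of the given box into at most $n+1$ intervals. We pad these with intervals of length zero and number them by $[N]$. An orthant is now a product of prefixes and suffixes of $[N]$. We need the total weight of the uncovered points of $[N]^d$, where $x$ has weight $w(x)=\prod_i w_i(x_i)$ and $w_i$ gives the lengths of the intervals.

The \emph{base ranges} are the sets of leaves below the nodes of the complete $b$-ary tree on $[N]$. A \emph{base box} is a product of $d$ base ranges, and its \emph{shape} is the vector of their sizes. For base boxes of the same shape, $\beta\le\beta'$ means that on every axis the side of $\beta$ equals or precedes that of $\beta'$.

\paragraph{Antichains.}
A set of vectors is an \emph{antichain} if no two distinct members are comparable. It is a \emph{weak antichain} if, after reversing some axes, no member is strictly smaller than another in all coordinates.

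\begin{observation}\label{obs:diag}
If each of $a$ axes is cut into at most $t$ intervals, then a weak antichain meets at most $at^{a-1}$ of the resulting cells.
\end{observation}

Indeed, the cells are covered by at most $at^{a-1}$ diagonals in direction $(1,\dots,1)$, and at most one cell is met on each.

\paragraph{General remarks.}
We work on the real RAM, take $\eps\le1$, and assume that $n$ is large enough. Hidden constants may depend on $d$, $\eps$ and $L$, except that the constant in an exponent such as $b^{\Oh(d)}$ is absolute. Weights are only added, subtracted and multiplied. Thus for integer coordinates of $\Oh(\log n)$ bits the bounds also hold on the word RAM, by computing modulo a power of two that exceeds the volume of the box.

\subsection{Constraints on Two Axes}

A \emph{staircase} in two ordered variables is a set of pairs that is closed under moving each variable in some fixed direction. We store it as a monotone array. A \emph{term} is a product of real functions of single variables and of indicators of staircases. Staircases with the same variables and directions can be intersected, so a term needs at most four for each pair of variables.

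The next lemma is a discrete form of Chan's integration of basic functions~\cite{Chan13}. We include its proof.

\begin{lemma}\label{le:coarsen}
Let $F$ be a term in $d$ variables with domains of size at most $M$, and divide each domain into intervals. The function that maps a $d$-tuple of intervals to the sum of $F$ over their product is a sum of at most $c$ terms, where $c$ depends only on $d$. They can be computed in $\Oh(M)$ time.
\end{lemma}
\begin{proof}
We first show how to sum a term in a constant number of variables over one of them, $z\in\{1,\dots,M'\}$. Every staircase involving $z$ says $z\le f(y)$ or $z>g(y)$, where $y$ is another variable and $f$ or $g$ is monotone with values in $\{0,\dots,M'\}$. Add the constant bounds $z\le M'$ and $z>0$.

Distinguish cases by which upper bound $f$ is the smallest and which lower bound $g$ is the largest, breaking ties in a fixed order, and require $g\le f$. Each condition compares two monotone functions of single variables. It is a staircase if these variables differ, and a function of one variable otherwise. Within a case, the factors involving $z$ sum to $H(f)-H(g)$, where $H$ holds the prefix sums of the factor that depends on $z$ alone. So each of the constantly many cases gives two terms. Their arrays are computed by linear scans.

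Now introduce a variable $y_i$ for the index of an interval of the $i$-th domain. The condition that $x_i$ lies in interval $y_i$ is the intersection of two staircases. Multiply $F$ by these conditions and sum over $x_1,\dots,x_d$ in turn.
\end{proof}

\section{Volumes and Joins}

In this section we translate between volumes and joins. We begin with the direction needed for the lower bounds.

Let $\Omega=[V]^{\ell_1}\times\dots\times[V]^{\ell_d}$, so that each coordinate is a string of constant length. Strings are ordered lexicographically. A \emph{prefix relation} $R$ selects some axes and a prefix length on each, and lists the allowed values of the vector $\varphi_R(x)$ of these prefixes. A point $x\in\Omega$ \emph{satisfies} $R$ if $\varphi_R(x)\in R$.

\begin{lemma}\label{le:tilt}
Consider a constant number of prefix relations of total size $n$, each of which is an antichain. Counting the points that satisfy all of them reduces in linear time to a constant number of hypervolume computations for $\Oh(n)$ points in dimension $d$.
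\end{lemma}
\begin{proof}
Read strings as integers in base $V$, and identify $x$ with the cube $x+[0,1]^d$. For an integer vector $t$, the set $\{x:\varphi_R(x)\le t\}$ is empty or is a box with a corner at the origin. Let $D_R$ be the union of these boxes over $t\in R$. Let $D_R^-$ be their union over all vectors obtained from a member of $R$ by decreasing one coordinate by one.

Then $x\in D_R$ if and only if $\varphi_R(x)\le t$ for some $t\in R$, and $x\in D_R^-$ if and only if this holds for some $t\ne\varphi_R(x)$. Since $R$ is an antichain,
\[
\one[x\text{ satisfies }R]=\one[x\notin D_R^-]-\one[x\notin D_R].
\]
Multiply these identities and sum over $x$. The required number is
\[
\sum_{\mathcal{T}}(-1)^{|\mathcal{T}|}\Bigl(|\Omega|-\operatorname{vol}\Bigl(\bigcup_{R\in\mathcal{T}}D_R\cup\bigcup_{R\notin\mathcal{T}}D_R^-\Bigr)\Bigr),
\]
where $\mathcal{T}$ ranges over the subsets of the given relations. Each union consists of at most $dn$ boxes.
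\end{proof}

For the other direction, let $U_\sigma\subseteq[N]^d$ be the union of the input orthants of orientation $\sigma$. A \emph{layer} is the set of all inclusion-maximal base boxes contained in one $U_\sigma$ that have one given shape. There are at most $k=2^d(L+1)^d$ layers. The \emph{join} of a set of layers consists of the points that lie in a box of each of them.

\begin{lemma}\label{le:layers}
Every layer has at most $n(bL)^d$ boxes, and all layers can be computed in $\Ot(nb^d)$ time. The answer to the orthant problem is a signed sum of the weights of at most $2^k$ joins. Moreover, if $\beta\le\beta'$ belong to the same layer, then:
\begin{enumerate}[(i)]
\item every base box $\beta''$ of their shape with $\beta\le\beta''\le\beta'$ belongs to this layer;
\item on every axis, the sides of $\beta$ and $\beta'$ are equal or have the same parent.
\end{enumerate}
\end{lemma}
\begin{proof}
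A box lies in $U_\sigma$ exactly when its largest corner does, and then it lies in a single orthant. Hence a maximal base box of $U_\sigma$ is also a maximal base box of some orthant. A prefix of $[N]$ consists of at most $bL$ maximal base ranges, so there are at most $n(bL)^d$ candidates. A candidate is maximal in $U_\sigma$ unless replacing one of its sides by the parent keeps it inside $U_\sigma$. We test this with $d$ dominance queries in a range tree.

A point $x$ is uncovered exactly when it lies in no box of any layer. The indicator of this event is $\prod_S(1-\one[x\in\bigcup S])$ over all layers $S$, and expanding the product gives the signed sum.

In (i), the box $\beta''$ lies in $U_\sigma$ because $\beta'$ does. If it could be enlarged along some axis inside $U_\sigma$, so could $\beta$. In (ii), suppose that the sides on some axis have different parents. Then the parent of the side of $\beta$ precedes the side of $\beta'$. Enlarging $\beta$ along this axis keeps its largest corner below that of $\beta'$, so $\beta$ is not maximal.
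\end{proof}

\section{Evaluating Joins and Counting Cliques}

Our algorithm for a join descends the $d$ trees of base ranges and looks at one digit of each coordinate at a time. It keeps a table of the digit vectors under consideration, and splits the table so that each part meets few boxes of every layer. We first study this splitting in isolation.

\begin{definition}
A \emph{loaded table} with bound $m$ is a set $G\subseteq[b]^d$ together with at most $k$ \emph{loads}. A load $S$ has a \emph{support} $A_S$ of at least three axes, and assigns non-negative weights to the vectors of $[b]^{A_S}$. For $X\subseteq G$, let $\mu_S(X)$ be the total weight of the projection of $X$ to $A_S$. We require that $\mu_S(G)\le m$ for all $S$, and that the projection of $G$ to every three-element support is a weak antichain. The table is \emph{$\eta$-light} if $\mu_S(\{\xi\in G:\xi_i=v\})\le\eta m$ for all $S$, $i\in A_S$ and $v\in[b]$.
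\end{definition}

All partitions of tables constructed below are computable in $b^{\Oh(d)}$ time by direct inspection. Note that $\mu_S$ is monotone, and that it is additive when a set is cut along an axis of $A_S$. Sweeping such an axis and cutting whenever the accumulated load exceeds $\tau$ gives the following.

\begin{observation}\label{obs:sweep}
Let $i\in A_S$ and $\tau>0$. Suppose that axis $i$ is divided into intervals, and that the points of $X$ in each interval have load at most $\alpha$. Then we can cut at no more than $\mu_S(X)/\tau$ of their boundaries so that every resulting part of $X$ has load at most $\tau+\alpha$.
\end{observation}

We now state the dichotomy for three-element supports. A set $Y\subseteq G$ is \emph{$K$-regular} if each axis is divided into intervals, called \emph{slabs}, so that two conditions hold.
\begin{enumerate}[(R1)]
\item For all $S$ and $i\in A_S$, the points of $Y$ in one slab of axis $i$ have load at most $2m/K$.
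\item Every three-element support contains a locked pair or is rigid.
\end{enumerate}
Here a pair of axes is \emph{locked} if the projection of $Y$ to it is a weak antichain. A three-element support is \emph{rigid} if any two points of $Y$ that agree on two of its axes lie in the same slab of the third.

The idea behind the next lemma is to fix two coordinates of a support and see how far the third can move. If it cannot move far, the support is rigid. If it can, it crosses one of a few cuts, and this confines the first two coordinates to a monotone curve. We avoid the intermediate case by offering more scales than there are fibres to examine.

\begin{lemma}\label{le:regular}
Let $M_0,\dots,M_{3k+1}$ be positive integers with $M_j\ge2M_{j-1}$. A $(1/M_{3k+1})$-light table can be partitioned into sets, each with an index $j\in\{1,\dots,3k+1\}$, so that the sets with index $j$ are $M_j$-regular and there are at most $(7kM_{j-1})^k$ of them.
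\end{lemma}
\begin{proof}
We define the cuts of level $j=0,\dots,3k+1$ on each axis $i$. Apply Observation~\ref{obs:sweep} to $G$ with single digits as intervals and $\tau=m/M_j$, once for every $S$ with $i\in A_S$, and add all cuts of lower levels. This gives at most $k(M_0+\dots+M_j)\le2kM_j$ cuts on the axis. The intervals between them satisfy (R1) for $K=M_j$.

Let $\xi\in G$, let $A$ be a three-element support, and let $i\in A$. The \emph{fibre} of $\xi$ for $(A,i)$ consists of the points of $G$ that agree with $\xi$ on $A\setminus\{i\}$. Its \emph{rank} is the least $j$ such that it has points on both sides of some cut of level $j$ on axis $i$, or infinity if there is no such $j$.

A point has at most $3k$ fibres, so some $j\in\{1,\dots,3k+1\}$ is not the rank of any of them. The least such $j$ is the index of $\xi$. For each $A$, if one of its three fibres has rank below $j$, we record the corresponding axis $i$ and one cut of level $j-1$ that separates this fibre. Otherwise we record nothing for $A$. Group the points by their indices and records. At most $(1+6kM_{j-1})^k\le(7kM_{j-1})^k$ groups have index $j$.

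Take a group $Y$ with index $j$, and let the cuts of level $j$ define its slabs. It remains to check (R2). If nothing is recorded for $A$, then the three fibres of every point of $Y$ have rank above $j$. Each of them lies in one slab, so $A$ is rigid.

Otherwise an axis $i$ and a cut are recorded for $A$. Orient the axes of $A$ as in its weak antichain. Suppose that $\xi,\xi'\in Y$ and that $\xi$ is strictly smaller than $\xi'$ on both axes of $A\setminus\{i\}$. Choose a point below the cut in the fibre of $\xi$, and a point above the cut in the fibre of $\xi'$. These two points of $G$ are strictly ordered on all of $A$, which is impossible. Hence $A\setminus\{i\}$ is locked.
\end{proof}

A \emph{cutter} of a regular set is a single axis, a locked pair or a rigid triple. The \emph{gain} $g(C,A)$ of a support $A$ from a cutter $C$ is
\[
g(C,A)=\begin{cases}0&\text{if }C\cap A=\emptyset,\\ 1/2&\text{if }|C|=3\text{ and }|C\cap A|=1,\\ 1&\text{otherwise.}\end{cases}
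\]

\begin{lemma}\label{le:cut}
Let $C$ be a cutter of a $K$-regular set $Y$, and let $t\ge1$. Every $X\subseteq Y$ can be partitioned into $\Oh(t)$ parts $X'$ such that, for all $S$,
\[
\mu_S(X')\le\mu_S(X)/t^{\,g(C,A_S)}+2m/K.
\]
The hidden constant depends only on $k$.
\end{lemma}
\begin{proof}
We ignore loads with $\mu_S(X)=0$ and cut only at slab boundaries. To \emph{cut axis $i$ with parameter $t$}, we apply Observation~\ref{obs:sweep} with $\tau=\mu_S(X)/t$ to every $S$ with $i\in A_S$. This makes at most $kt$ cuts and leaves each of these loads at most $\mu_S(X)/t+2m/K$ in every part.

If $C$ is a single axis, we cut it with parameter $t$. If $C$ is a locked pair, we cut both of its axes with parameter $t$. By Observation~\ref{obs:diag}, only $\Oh(t)$ of the parts are non-empty.

If $C$ is a rigid triple, we cut its three axes with parameter $\sqrt t$. The projection of $X$ to $C$ is a weak antichain, so again there are $\Oh(t)$ non-empty parts. This handles the loads with gain $1/2$.

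We process the loads with $|A_S\cap C|\ge2$ one after another, and continue to cut only along axes of $C$. By rigidity, two points of $X$ with the same projection to $A_S$ lie in the same slab on all three axes of $C$, so they are in the same part. Thus the current parts have disjoint projections to $A_S$, and their loads sum to $\mu_S(X)$. Choose $i\in A_S\cap C$ and apply Observation~\ref{obs:sweep} to each part separately, with $\tau=\mu_S(X)/t$. This achieves the required bound for $S$ and adds at most $t$ parts in total.
\end{proof}

We will use each cutter with $t=K^\lambda$ for some \emph{rate} $\lambda$. The sum of the rates determines the number of parts, and we want every load to shrink by a factor of about $K$. This is where the exponent $\gamma_d$ comes from.

\begin{lemma}\label{le:rates}
For every regular set there are at most $d$ cutters $C$ with rates $\lambda_C\ge0$ such that $\sum_C\lambda_C\le\gamma_d$, and $\sum_C\lambda_C\,g(C,A)\ge1$ for every support $A$.
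\end{lemma}
\begin{proof}
Choose a maximal family of disjoint locked pairs, and then a maximal family of disjoint rigid triples among the remaining axes. Suppose that this gives $p$ pairs and $q$ triples and leaves $s$ single axes, so $2p+3q+s=d$. We call these cutters \emph{blocks}. By (R2) and maximality, a three-element support that avoids the chosen pairs is rigid, and no three-element support consists of single axes only. Consider two assignments of rates:
\begin{center}
\begin{tabular}{c|ccc|c}
 & pair & triple & single axis & sum of rates\\\hline
I & $1/2$ & $1$ & $1/2$ & $q+(p+s)/2$\\
II & $3/4$ & $1$ & $1/4$ & $q+(3p+s)/4$
\end{tabular}
\end{center}

Under I, a support either is one of the triples, or meets two blocks and gains at least $1/2$ from each. Under II, a support that meets a pair also meets another block, and gains at least $3/4+1/4$. Now take a support that avoids the pairs. If it has at least two axes in the triples, it gains at least $1$. If it has exactly one, it gains at least $1/2+2\cdot1/4$. If it has none, it contains at least four single axes. So both assignments are feasible.

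One third of the first sum plus two thirds of the second equals $d/3$. Both sums are multiples of $1/4$, so the smaller is at most $\lfloor4d/3\rfloor/4$. This proves the lemma for $d\ne7$.

Let $d=7$. Assignment I has sum $2$ when $(p,q,s)$ is $(3,0,1)$ or $(2,1,0)$. Assignment II has sum at most $2$ for $(0,0,7)$, $(1,0,5)$ and $(0,1,4)$. Three cases remain.
\begin{itemize}
\item For $(0,2,1)$, give rate $1$ to both triples. Every support has at least two axes in them.
\item For $(2,0,3)$, give rate $1$ to both pairs. The three single axes do not form a support, so every support meets a pair.
\item For $(1,1,2)$, let $P$ be the pair and $T$ the triple. Giving rate $1$ to both works unless some support $T'$ consists of the two single axes and one axis of $T$. Then $T'$ is rigid, and we give rate $2/3$ to each of $P$, $T$ and $T'$. A support that meets $P$ also meets $T\cup T'$. A support that avoids $P$ has at least three of the five axes of $T\cup T'$, so it meets both triples and has two axes in one of them. Either way it gains at least $2/3+1/3$.\qedhere
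\end{itemize}
\end{proof}

Together, the last three lemmas give one step of the recursion. From now on we write $\gamma=\gamma_d$.

\begin{lemma}\label{le:partition}
For every constant $\theta>0$ there is a constant $\eta>0$ with the following property. Every $\eta$-light table can be partitioned into a constant number of parts $X$, with numbers $2\le K_X\le1/\eta$, so that $\mu_S(X)\le m/K_X$ for all $S$ and $\sum_XK_X^{-\gamma-\eps}\le\theta$.
\end{lemma}
\begin{proof}
Let $M_0\ge2(2d+1)$ be an integer, $M_j=M_{j-1}^{\lceil2k/\eps\rceil}$ and $\eta=1/M_{3k+1}$. Apply Lemma~\ref{le:regular}, and consider a resulting set with index $j$. Put $K=M_j$ and take the rates from Lemma~\ref{le:rates}. For each cutter $C$ in turn, apply Lemma~\ref{le:cut} with $t=K^{\lambda_C}$ to every current part.

We end with $\Oh(K^\gamma)$ parts. In each of them every load is at most $m/K+d\cdot2m/K$, so we can set $K_X=K/(2d+1)$. Summing over all regular sets,
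\[
\sum_XK_X^{-\gamma-\eps}\le\sum_{j=1}^{3k+1}(7kM_{j-1})^k\cdot\Oh(M_j^{-\eps})=\Oh(M_0^{-k}).
\]
The hidden constants do not depend on $M_0$, so the sum is at most $\theta$ when $M_0$ is large enough.
\end{proof}

We can now describe the algorithm. A table that is not light has a few heavy digits. We handle each of them by moving one level down in one tree, which can happen only $dL$ times along a branch of the recursion.

\begin{lemma}\label{le:join}
The weight of the join of any set of layers can be computed in $\Oh(b^{\Oh(d)}(nb^d)^{\gamma+\eps})$ time.
\end{lemma}
\begin{proof}
A recursive call receives the following data.
\begin{itemize}
\item A base box $B=B_1\times\dots\times B_d$, called the \emph{frame}. The \emph{digit vector} of $x\in B$ tells, for each $i$, which child of $B_i$ contains $x_i$. The digit is $0$ if $B_i$ is a leaf.
\item A set $G\subseteq[b]^d$. The \emph{region} $Q$ consists of the points of $B$ whose digit vector is in $G$.
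\item A set $\cS$ of layers, each with the list of its boxes that meet $Q$, and a number $m\ge1$ such that every list has at most $\max(m,b^3)$ boxes.
\item A term $F$ on the cells of the grid defined next.
\end{itemize}
A base range on axis $i$ is \emph{marked} if it contains $B_i$ or the $i$-th side of a listed box. The \emph{grid} of the call cuts every axis at the ends of the marked ranges and of their children. It has $\Oh(b(m+b^3))$ intervals on each axis, and both $Q$ and the listed boxes are unions of its cells. The call returns the sum of $F$ over the cells that lie in $Q$ and in the join of $\cS$.

Initially $B=[N]^d$, $G=[b]^d$ and $m=n(bL)^d$. The term $F$ gives the total weight $w$ of a cell, which is a product of $d$ functions of one variable.

Axis $i$ is \emph{free} for a layer $S$ if the $i$-th sides of its boxes are shorter than $B_i$. Let $A_S$ be the set of free axes. On a free axis, a listed box lies within one child of $B_i$, so it has a digit vector in $[b]^{A_S}$. On any other axis, all listed boxes of $S$ have the same side, and it contains $B_i$. Let $c$ be the constant of Lemma~\ref{le:coarsen}, and take $\eta$ from Lemma~\ref{le:partition} for $\theta=1/(2c)$. If some list is empty, the call returns $0$. Otherwise it proceeds in four steps.

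\emph{Step 1: layers with at most two free axes.}
For such a layer $S$ and $x\in Q$, let $\beta(x)$ be the base box of the shape of $S$ that contains $x$. By Lemma~\ref{le:layers}(i), $\beta(x)\in S$ if and only if $\beta\le\beta(x)$ for some listed $\beta$ and $\beta(x)\le\beta'$ for some listed $\beta'$. Each of these two conditions is a staircase in the free axes, or depends on at most one axis. Both are constant on the cells of the grid. We multiply $F$ by them and remove $S$ from $\cS$.

\emph{Step 2: short lists.}
Call a remaining layer \emph{large} if its list has more than $b^3$ boxes. If no layer is large, we use Lemma~\ref{le:coarsen} to pass to the grid of the remaining lists. It has $\Oh(b^{4d})$ cells, and we compute the answer directly.

\emph{Step 3: the loaded table.}
For every large layer $S$, delete from $G$ the vectors whose projection to $A_S$ is not the digit vector of a listed box. This does not change the answer. Give each vector of $[b]^{A_S}$ a weight equal to the number of listed boxes with this digit vector. Then $\mu_S(X)$ is the number of boxes of $S$ that meet the region of $X$.

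We check that the large layers make $G$ a loaded table with bound $m$. They have $|A_S|\ge3$ by Step~1, and $\mu_S(G)\le m$. Suppose that $|A_S|=3$. Since more than $b^3$ boxes are listed, on some free axis $i$ their sides are shorter than the children of $B_i$. If the digit vectors of two listed boxes were strictly ordered on all of $A_S$, the boxes would be comparable. Their $i$-th sides would lie strictly inside different children of $B_i$, and so would have different parents. This contradicts Lemma~\ref{le:layers}(ii). Thus the projection of $G$ to $A_S$ is a weak antichain.

\emph{Step 4: splitting.}
Call a pair $(i,v)$ \emph{heavy} if some large layer $S$ with $i\in A_S$ has more than $\eta m$ listed boxes with digit $v$ on axis $i$. There are at most $dk/\eta$ heavy pairs. For each of them in turn, remove from $G$ the vectors with $\xi_i=v$ and form a subproblem for their region. Its frame has the $v$-th child of $B_i$ in place of $B_i$, its table puts no restriction on the new digit, and its bound is still $m$.

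What remains of $G$ is $\eta$-light. We partition it by Lemma~\ref{le:partition}, and form a subproblem for each part $X$, with the same frame and the bound $m/K_X$. This bound is at least $1$, because $m>b^3\ge1/\eta$ for large $n$.

The lists of a subproblem are obtained by filtering. Every range marked in it is also marked in the current call. Indeed, its lists are sublists of the current ones, and a new side of the frame contains the side of a currently listed box, since its digit was heavy. Hence the grid of the subproblem is a coarsening of the current grid. By Lemma~\ref{le:coarsen}, the sums of $F$ over its cells are given by at most $c$ terms, and we make one call for each of them. The regions of the subproblems partition the region left after Step~3, so we return the sum of all results.

\emph{Running time.}
Apart from recursion, a call takes at most $Zm$ time, where $Z=\Oh(b^{\Oh(d)})$. Let $h\le dL$ be the sum of the heights of $B_1,\dots,B_d$ in their trees. The time $T(m,h)$ of a call is at most $Zm$ if $m\le b^3$, and otherwise
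\[
T(m,h)\le Zm+\frac{cdk}{\eta}\,T(m,h-1)+c\sum_XT(m/K_X,h),
\]
where $T(m,-1)=0$. Put $a_{-1}=0$ and $a_h=2+2a_{h-1}cdk/\eta$. Since $K_X\ge2$ and $c\sum_XK_X^{-\gamma-\eps}\le1/2$, induction on $h$ and then on $\lfloor\log_2m\rfloor$ gives $T(m,h)\le a_hZm^{\gamma+\eps}$. As $a_{dL}$ is a constant, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemmas~\ref{le:layers} and~\ref{le:join}, and because $b=\Oh(n^{1/L})$, the orthant problem is solved in $\Oh(n^{\gamma+\eps+c'd^2/L})$ time for an absolute constant $c'$. Choose $L\ge c'd^2/\eps$ and rescale $\eps$.
\end{proof}

It remains to encode cliques as joins of antichains. To make a relation an antichain, we let every string that it reads appear twice, once in each order. Reserving two axes for every string would only give the exponent $d/4$. We save axes by placing the second copy of a string in the lower digits of axes that already serve other strings.

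\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Identify the vertices with $[V]$. For a string $z$, let $\overline z$ be obtained by replacing every digit $v$ with $V-1-v$. This reverses the order on strings of a given length. We say that a string is a clique if its digits are distinct and pairwise adjacent. In both parts we define antichains whose common solutions correspond bijectively to the ordered $r$-cliques, for the stated clique size~$r$. We then apply Lemma~\ref{le:tilt} and divide by $r!$.

(a) For $i=1,\dots,p$ we use an axis $x_i$ with two digits and an axis $y_i$ with one digit. The last axis $u$ has one digit. There are two kinds of relations, each with one vector for every ordered pair $(a,a')$ of adjacent vertices.
\begin{itemize}
\item $P_i$ reads all of $x_i$, $y_i$ and $u$, and allows $(aa',\overline a,\overline{a'})$.
\item $R_{ij}$, for $i<j$, reads the first digits of $x_i,y_i,x_j,y_j$, and allows $(a,\overline a,a',\overline{a'})$.
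\end{itemize}
If two vectors of $P_i$ are comparable, their first two coordinates force them to have the same $a$. The first and third coordinates then force the same $a'$. So $P_i$ is an antichain, and clearly so is $R_{ij}$. The solutions are the points with $x_i=a_ia'$, $y_i=\overline{a_i}$ and $u=\overline{a'}$ such that $a_1\cdots a_pa'$ is a clique. Every relation has $2E$ vectors.

(b) We split a clique into strings $A_1,\dots,A_p$ of length $p$, a string $U=U_1\cdots U_p$ of length $p$, and a string $W$ of length $p-1$. It will correspond to the point with the $2p+2$ coordinates
\[
x_i=A_iU_iU,\qquad y_i=\overline{A_iU_iW}\quad(i=1,\dots,p),\qquad u=\overline U,\qquad z=W.
\]
Below, $A,A',U$ range over strings of length $p$, $W$ over strings of length $p-1$, and $v$ over vertices.
\begin{itemize}
\item $P_i$ reads all of $x_i$, the first $p+1$ digits of $y_i$, and all of $u$. It allows $(AU_iU,\overline{AU_i},\overline U)$ whenever $AU$ is a clique.
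\item $P'_i$ reads the first $p+1$ digits of $x_i$, and all of $y_i$ and $z$. It allows $(Av,\overline{AvW},W)$ whenever $AvW$ is a clique.
\item $R_{ij}$, for $i<j$, reads the first $p$ digits of $x_i,y_i,x_j,y_j$. It allows $(A,\overline A,A',\overline{A'})$ whenever $AA'$ is a clique.
\end{itemize}
Every vector is specified by $2p$ vertices, so the relations have at most $V^{2p}$ vectors each and can be listed in $\Oh(V^{2p})$ time. Two comparable vectors of $P_i$ or of $P'_i$ agree on the first $p+1$ digits of $x_i$ and $y_i$, as these appear in both orders. They then agree on $U$ or on $W$, respectively, for the same reason. So all relations are antichains.

In a solution, $u$ and $z$ determine $U$ and $W$. The relation $P_i$ forces $x_i=A_iU_iU$ for some $A_i$, and then $P'_i$ forces $v=U_i$ and $y_i=\overline{A_iU_iW}$. A point of this form satisfies all relations exactly when all the strings $A_iU$, $A_iU_iW$ and $A_iA_j$ for $i<j$ are cliques. Every two positions of $A_1\cdots A_pUW$ occur together in one of these strings. Hence the solutions correspond to the ordered cliques on $p^2+2p-1$ vertices.
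\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ABV} A. Abboud, A. Backurs and V. Vassilevska Williams. If the current clique algorithms are optimal, so is Valiant's parser. \emph{SIAM J. Comput.} 47(6), 2018.
\bibitem{ANRR} M. Abo Khamis, H. Q. Ngo, C. R\'e and A. Rudra. Joins via geometric resolutions: worst case and beyond. \emph{ACM Trans. Database Syst.} 41(4), 2016.
\bibitem{AYZ} N. Alon, R. Yuster and U. Zwick. Finding and counting given length cycles. \emph{Algorithmica} 17(3), 1997.
\bibitem{BKS} P. Beame, P. Koutris and D. Suciu. Communication steps for parallel query processing. \emph{J. ACM} 64(6), 2017.
\bibitem{BKM} B. A. Berendsohn, L. Kozma and D. Marx. Finding and counting permutations via CSPs. \emph{Algorithmica} 83(8), 2021.
\bibitem{Beume} N. Beume, C. M. Fonseca, M. L\'opez-Ib\'a\~nez, L. Paquete and J. Vahrenhold. On the complexity of computing the hypervolume indicator. \emph{IEEE Trans. Evol. Comput.} 13(5), 2009.
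\bibitem{Bri12} K. Bringmann. Klee's measure problem on fat boxes in time $O(n^{(d+2)/3})$. \emph{SoCG}, 2010.
\bibitem{Bri13} K. Bringmann. Bringing order to special cases of Klee's measure problem. \emph{MFCS}, 2013. arXiv:1301.7154.
\bibitem{Chan10} T. M. Chan. A (slightly) faster algorithm for Klee's measure problem. \emph{Comput. Geom.} 43(3), 2010.
\bibitem{Chan13} T. M. Chan. Klee's measure problem made easy. \emph{FOCS}, 2013.
\bibitem{DG} B. Dudek and P. Gawrychowski. Counting 4-patterns in permutations is equivalent to counting 4-cycles in graphs. \emph{ISAAC}, 2020.
\bibitem{Emm} M. T. M. Emmerich. On the arithmetic complexity of hypervolume indicator computation and Klee's measure problem: lower bounds via reduction from the permanent. arXiv:2612.01636, 2026.
\bibitem{FKZ} A. Z. Fan, P. Koutris and H. Zhao. The fine-grained complexity of Boolean conjunctive queries and sum-product problems. \emph{ICALP}, 2023.
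\bibitem{GK} E. Gorbachev and M. K\"unnemann. Combinatorial designs meet hypercliques: higher lower bounds for Klee's measure problem and related problems in dimensions $d\ge4$. \emph{SoCG}, 2023. arXiv:2303.08612.
\bibitem{GFP} A. P. Guerreiro, C. M. Fonseca and L. Paquete. The hypervolume indicator: computational problems and algorithms. \emph{ACM Comput. Surv.} 54(6), 2021.
\bibitem{Klee} V. Klee. Can the measure of $\bigcup_1^n[a_i,b_i]$ be computed in less than $O(n\log n)$ steps? \emph{Amer. Math. Monthly} 84(4), 1977.
\bibitem{Kun} M. K\"unnemann. A tight (non-combinatorial) conditional lower bound for Klee's measure problem in 3D. \emph{FOCS}, 2022.
\bibitem{OY} M. H. Overmars and C.-K. Yap. New upper bounds in Klee's measure problem. \emph{SIAM J. Comput.} 20(6), 1991.
\bibitem{YS} H. Y{\i}ld{\i}z and S. Suri. On Klee's measure problem for grounded boxes. \emph{SoCG}, 2012.
\bibitem{ZT} E. Zitzler and L. Thiele. Multiobjective evolutionary algorithms: a comparative case study and the strength Pareto approach. \emph{IEEE Trans. Evol. Comput.} 3(4), 1999.
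\end{thebibliography}

\end{document}
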